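\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\bbr}{\mathbb R}
\newcommand{\bbs}{\mathbb S}
\newcommand{\bbp}{\mathbb P}
\newcommand{\bbt}{\mathbb T}
\newcommand{\gw}{\nabla_{\omega}}
\newcommand{\lw}{\Delta_{\omega}}
\newcommand{\wstar}{\overset{*}{\rightharpoonup}}

\title[Kolmogorov-Vicsek equations by splitting]{Global weak solutions for
Kolmogorov-Vicsek equations by splitting and weak compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Gamba and Kang on global weak solutions to the
kinetic Kolmogorov-Vicsek equation. A single sequence of approximate solutions is obtained
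by alternating a shift in position with a linear Fokker-Planck flow on the sphere. Its
weak-$*$ convergence already forces the momentum to converge at every point, and this
identifies the alignment force. The proof needs no regularization of the force, no
solvability theory for linear kinetic equations, and no strong compactness of the
densities. We also recover the uniqueness theorem, and we treat the model with local
momentum in an appendix.
\end{abstract}
\maketitle

\section{Introduction}

The Vicsek model \cite{Vicsek} describes agents that travel at unit speed and, up to noise,
turn towards the mean direction of their neighbors. This paper concerns its kinetic
description, proposed by Degond and Motsch \cite{D-M}:
\begin{equation}\label{main}
\begin{aligned}
&\partial_t f+\omega\cdot\nabla_x f=-\gw\cdot(fF_o)+\mu\lw f,\qquad f|_{t=0}=f_0,\\
&F_o=\nu(\omega\cdot\Omega)(Id-\omega\otimes\omega)\Omega,\qquad \Omega=\frac{J(f)}{|J(f)|},\\
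&J(f)(x,t)=\int_{U\times\bbs^{d-1}}K(|x-y|)\,\omega f(y,\omega,t)\,dy\,d\omega .
\end{aligned}
\end{equation}
Here $d\ge2$, the position $x$ lies in $U=\bbr^d$ or $U=\bbt^d$, the direction $\omega$ lies
in $\bbs^{d-1}$, and $\mu>0$. The interaction frequency $\nu$ is smooth and the observation
kernel $K$ is integrable. In the local version of the model, $J(f)$ is replaced by
\begin{equation}\label{main-0}
\tilde J(f)(x,t)=\int_{\bbs^{d-1}}\omega f(x,\omega,t)\,d\omega .
\end{equation}
In both versions the force is undefined at the zeros of the momentum.

For the force without normalization, the mean-field limit was proved by Bolley, Ca\~nizo and
Carrillo \cite{B-C-C}, the space-homogeneous dynamics were analyzed by Frouvelle and Liu
\cite{F-L}, and the local model was recently studied near constant states by Bouin and
Frouvelle \cite{B-F}. For the normalized force, Figalli, Kang and Morales \cite{F-K-M} proved
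global well-posedness in the space-homogeneous case. Briant, Diez and Merino-Aceituno
\cite{B-D-M} obtained local well-posedness and a continuation criterion for regular kernels
and initial momentum bounded away from zero.

The closest work, and the one we revisit, is that of Gamba and Kang \cite{G-K}. They obtain
global weak solutions of \eqref{main} for all nonnegative data in $L^1\cap L^\infty$, under
the a priori assumption that the momentum does not vanish. Their argument replaces $\Omega$
by $J/(|J|+\varepsilon)$, solves linear kinetic equations by the method of Lions and Degond
\cite{D}, and takes two successive limits, first along an iteration and then in
$\varepsilon$. Both limits rest on a strong compactness lemma for the
densities.\footnote{See Lemma~3.2 in the arXiv version of \cite{G-K}, whose numbering we
follow. Its proof tests a weakly-$*$ convergent sequence against a weight that depends on
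the index of the sequence, a step that calls for further argument. We use no result of
\cite{G-K}.}

Our purpose is to show that the theorem needs much less. We freeze $\Omega$ for a time $h$,
solve a classical parabolic equation on the sphere for each $x$, and then shift $x$ by
$h\omega$. Each step uses only values that are already known, so there is no fixed point to
find, and the zeros of $J$ cause no trouble. As $h\to0$, the equation upgrades weak-$*$
convergence in $(x,\omega,t)$ to weak-$*$ convergence at each time. Now $J(f)(x,t)$ is the
pairing of $f(t)$ with one fixed integrable function. Hence the momentum converges at every
point, and the force converges wherever the limiting momentum is nonzero. This is enough to
pass to the limit.

The tools are not new. Splitting has been used to construct solutions of other kinetic
equations \cite{De-Mi,D-L,B-C-D}, and to simulate the Vicsek equation \cite{G-M}. Leaving a
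discontinuous field unspecified on its singular set is in the spirit of Filippov \cite{Fi}.
Lemma~\ref{lem-chain} is a form of the Green formula of \cite{D}, proved by mollification as
in \cite{DP-L}. What we add is the observation that, combined as above, they make strong
compactness unnecessary for \eqref{main}.

Section~2 states the results. Section~3 contains the a priori estimates and the weak
compactness lemma, and Section~4 completes the existence proof. Uniqueness is proved in
Section~5. The appendix, on which nothing else depends, extends the results to
\eqref{main-0}.

\section{Preliminaries and main results}

\subsection{Weak solutions and the zeros of the momentum}
Fix $T>0$.

\smallskip
$\bullet$ {\bf Notation.} We set $D=U\times\bbs^{d-1}$, $D_T=D\times(0,T)$ and
$\bbp_{\omega^\perp}=Id-\omega\otimes\omega$. We write $\|\cdot\|_p$ for the norm of $L^p(D)$
and $\langle g,\varphi\rangle=\int_Dg\varphi\,dx\,d\omega$. With suprema taken over $[-1,1]$,
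let
\[
b(\omega,e)=\nu(\omega\cdot e)\,\bbp_{\omega^\perp}e\quad(|e|\le1),\qquad
a=\sup|\nu'|+(d-1)\sup|\nu| .
\]
A \emph{force field} is a measurable map $F:D_T\to\bbr^d$ with $F\cdot\omega=0$ and
$|F|\le\sup|\nu|$.

\smallskip
$\bullet$ {\bf Hypotheses $(\mathcal H_0)$.} The function $\nu$ is smooth on $[-1,1]$,
$K(|\cdot|)\in L^1(U)$, and $0\le f_0\in(L^1\cap L^\infty)(D)$.

\smallskip
As in \cite{G-K}, a \emph{weak solution} of \eqref{main} is a function with
\begin{equation}\label{regularity}
f\ge0,\qquad f\in C([0,T];L^1(D))\cap L^\infty(D_T),\qquad \gw f\in L^2(D_T),
\end{equation}
which satisfies, with $F=F_o$ and for all $\phi\in C_c^\infty(D\times[0,T))$,
\begin{equation}\label{weak-form}
\int_{D_T}\big(f\partial_t\phi+f\omega\cdot\nabla_x\phi+fF\cdot\gw\phi
-\mu\gw f\cdot\gw\phi\big)+\langle f_0,\phi(0)\rangle=0 .
\end{equation}
Besides $(\mathcal H_0)$, the existence theorem of \cite{G-K} assumes a priori that solutions
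belong to
\[
\mathcal A=\{f~|~J(f)(x,t)\ne0\ \text{ for all }x\in U,\ t>0\}.
\]
Some such assumption is needed for $F_o$ to make sense, as the case $K=0$ shows. It is used
in \cite{G-K} as follows. A limit $f$ of approximate solutions is constructed, the limit of
the nonlinear terms is identified on $\{J(f)\neq0\}$ only \cite[Lemma~4.2]{G-K}, and the
assumption is then invoked for $f$. We use it in the same way, and we give a name to the
object that exists before it is invoked.

\begin{definition}
A function $f$ satisfying \eqref{regularity} is a \emph{relaxed solution} of \eqref{main} if
\eqref{weak-form} holds for some force field $F$ that equals $F_o$ a.e.\ on $\{J(f)\ne0\}$.
\end{definition}

Thus the weak solutions are exactly the relaxed solutions with $J(f)\neq0$ a.e.

\subsection{Main results}

\begin{theorem}[\bf Existence on $\bbr^d$ and $\bbt^d$]\label{thm-exist}
Assume $(\mathcal H_0)$. Then \eqref{main} has a relaxed solution $f$ on $[0,T]$. It
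conserves mass and satisfies
\begin{align}
\|f(t)\|_p&\le e^{at}\|f_0\|_p, &&0\le t\le T,\ \ 1\le p\le\infty,\label{p-est}\\
\frac{2\mu(p-1)}{p}\,\|\gw f^{\frac p2}\|_{L^2(D_T)}^2
&\le e^{pa(T+\frac1{2\mu})}\|f_0\|_p^p, &&1<p<\infty.\label{grad-est}
\end{align}
Under the a priori assumption $f\in\mathcal A$, or merely if $J(f)\ne0$ a.e., $f$ is a weak
solution of \eqref{main}.
\end{theorem}

\begin{remark}
Theorem~\ref{thm-exist} contains \cite[Theorem~2.1]{G-K}, including its estimates. The
$L^\infty$ bound there is \eqref{p-est} with $p=\infty$. Next, let
$C_0=1+\max(1,2\mu)e^{a/(2\mu)}$ and $C=a+T^{-1}\log C_0$. Taking the $p$-th root of
\eqref{grad-est} and using $(2\mu(p-1)/p)^{1-1/p}\le\max(1,2\mu)$, we get
\[
\|f\|_{L^\infty(0,T;L^p(D))}+\frac{2\mu(p-1)}{p}\|\gw f^{\frac p2}\|_{L^2(D_T)}^{\frac2p}
\le C_0e^{aT}\|f_0\|_p\le e^{CT\frac p{p-1}}\|f_0\|_p .
\]
This is the $L^p$ estimate of \cite{G-K}; for $p=1$ its role is played by conservation of
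mass. The constant $C$ is independent of $p$, $K$ and $f_0$. It cannot be taken uniform as
$T\to0$: the case $p=2$ would then give $\|\gw f\|_{L^2(D_T)}=O(T)$, so that the gradient of
$T^{-1}\int_0^Tf\,dt$ would tend to zero, forcing $\gw f_0=0$.
\end{remark}

The next statement contains \cite[Theorem~2.2]{G-K}. Only one of the two solutions is
required to have momentum bounded below.

\begin{theorem}[\bf Uniqueness on $\bbt^d$]\label{thm-unique}
Assume $(\mathcal H_0)$ and $U=\bbt^d$. Let $f$ and $g$ be relaxed solutions with datum
$f_0$. If $|J(g)|\ge\alpha$ a.e.\ for some $\alpha>0$, then $f=g$.
\end{theorem}

\begin{theorem}[\bf Local momentum]\label{thm-local}
Theorems~\ref{thm-exist} and~\ref{thm-unique} remain true when $J$ is replaced by $\tilde J$.
\end{theorem}

\subsection{Formulas on the sphere}
From $\gw(\omega\cdot e)=\bbp_{\omega^\perp}e$ and
$\gw\cdot(\bbp_{\omega^\perp}e)=-(d-1)\,\omega\cdot e$ we obtain, for $|e|,|e'|\le1$,
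\begin{equation}\label{b-est}
|b|\le\sup|\nu|\le a,\qquad|\gw\cdot b|\le a,\qquad|b(\omega,e)-b(\omega,e')|\le a|e-e'| .
\end{equation}
For a \emph{constant} vector $|e|\le1$ and $0\le g\in L^\infty(\bbs^{d-1})$, consider
\begin{equation}\label{sphere}
\partial_tu+\gw\cdot\big(u\,b(\omega,e)\big)=\mu\lw u,\qquad u(0)=g .
\end{equation}
This is a linear heat equation with smooth lower order terms on a compact manifold, so the
following facts are classical. There is a unique solution $u(t)=S^e_tg$, continuous in
$t\ge0$ with values in $L^p$ for all $p<\infty$. It is smooth and positive for $t>0$ unless
$g=0$, and it depends continuously on $(t,e,g)$ for the $L^2$ norm. Integration by parts
gives, for $1\le p<\infty$,
\begin{equation}\label{sphere-est}
\frac d{dt}\int u^p+\mu p(p-1)\int u^{p-2}|\gw u|^2=-(p-1)\int u^p\,\gw\cdot b
\le(p-1)a\int u^p .
\end{equation}
Hence $S_t^e$ preserves mass, and $\|S_t^eg\|_{L^p}\le e^{at}\|g\|_{L^p}$ for
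$1\le p<\infty$. Letting $p\to\infty$ gives the same bound for $p=\infty$.

\section{A priori estimates and weak compactness lemma}

For a force field $F$ and $\varphi\in C_c^\infty(D)$, define the residual
\begin{equation}\label{residual}
R_\varphi[f,F](t)=\langle f(t)-f_0,\varphi\rangle
-\int_0^t\langle f,\ \omega\cdot\nabla_x\varphi+F\cdot\gw\varphi+\mu\lw\varphi\rangle\,ds .
\end{equation}
Under \eqref{regularity}, the formulation \eqref{weak-form} is equivalent to
$R_\varphi[f,F]\equiv0$ for all $\varphi$, because the products $\theta(t)\varphi(x,\omega)$
span a dense set of test functions.

The first two lemmas show that time continuity and \eqref{grad-est} follow from the equation
itself, so they need not be tracked through the approximation. Let
$V=L^2(U;H^1(\bbs^{d-1}))$.

\begin{lemma}\label{lem-chain}
Let $u\in L^2(0,T;V)$ and $W\in L^2(D_T;\bbr^d)$. Suppose that, for every $t\in[0,T]$, we
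have $u(t)\in L^2(D)$ and
\begin{equation}\label{transport}
\langle u(t)-u(0),\varphi\rangle=\int_0^t\!\!\int_D
\big(u\,\omega\cdot\nabla_x\varphi-W\cdot\gw\varphi\big)\qquad
\text{for all }\varphi\in C_c^\infty(D).
\end{equation}
If $\beta\in C^2(\bbr)$, $\beta(0)=\beta'(0)=0$ and $\beta''$ is bounded, then for every
$t\in[0,T]$,
\begin{equation}\label{chain}
\int_D\beta(u(t))=\int_D\beta(u(0))-\int_0^t\!\!\int_D\beta''(u)\,\gw u\cdot W .
\end{equation}
\end{lemma}

\begin{proof}
We use the standard fact \cite[Chapter~1]{L-M} that the space of $v\in L^2(0,T;V)$ with
$\partial_tv\in L^2(0,T;V')$ embeds continuously in $C([0,T];L^2(D))$ and contains
$C^1([0,T];V)$ densely. By density, such $v$ satisfy
$\frac d{dt}\int_D\beta(v)=\langle\partial_tv,\beta'(v)\rangle_{V',V}$.

Let $u_\delta,W_\delta$ be mollifications of $u,W$ in $x$ alone. They satisfy
\eqref{transport}, and $\nabla_xu_\delta\in L^2(D_T)$. Thus
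$\partial_tu_\delta\in L^2(0,T;V')$, and $t\mapsto u_\delta(t)$ is continuous in $V'$, so it
is the continuous representative. Since $\int_D\omega\cdot\nabla_x\beta(u_\delta)=0$, we
obtain \eqref{chain} for $u_\delta,W_\delta$. As $\delta\to0$, we have $u_\delta(t)\to u(t)$
in $L^2(D)$ for each $t$, and $(u_\delta,\gw u_\delta,W_\delta)\to(u,\gw u,W)$ in $L^2(D_T)$.
Also $\beta''(u_\delta)\to\beta''(u)$ boundedly a.e.\ along a subsequence. This proves
\eqref{chain}.
\end{proof}

\begin{lemma}\label{lem-priori}
Let $F$ be a force field. Suppose that $f\ge0$ satisfies \eqref{p-est}, $\gw f\in L^2(D_T)$,
and $R_\varphi[f,F]\equiv0$ for all $\varphi$. Then $f$ conserves mass and satisfies
\eqref{regularity} and \eqref{grad-est}.
\end{lemma}

\begin{proof}
Mass is conserved: take $\varphi=1$ on the torus, and on $\bbr^d$ take $\varphi=\chi(x/L)$
with a cutoff $\chi$ and $L\to\infty$.

Lemma~\ref{lem-chain} applies with $W=\mu\gw f-fF$. The choice $\beta(s)=s^2$ shows that
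$\|f(t)\|_2$ is continuous. By \eqref{residual} and \eqref{p-est}, $f$ is weakly continuous
in $L^2(D)$, and therefore strongly continuous. Conservation of mass and dominated
convergence then give
\[
\|f(s)-f(t)\|_1=2\int_D\big(f(t)-f(s)\big)_+\longrightarrow0\qquad\text{as }s\to t ,
\]
which proves \eqref{regularity}.

For $p>1$ and $0<\delta<1$, take $\beta(s)=(s+\delta)^p-\delta^p-p\delta^{p-1}s$ on the
bounded range of $f$, extended to $\bbr$ with bounded second derivative. Since
$\gw f\cdot W\ge\frac\mu2|\gw f|^2-\frac{a^2}{2\mu}f^2$, identity \eqref{chain} yields
\[
\frac{2\mu(p-1)}p\int_{D_T}|\gw(f+\delta)^{\frac p2}|^2
=\frac\mu2\int_{D_T}\beta''(f)|\gw f|^2
\le\int_D\beta(f_0)+\frac{a^2}{2\mu}\int_{D_T}\beta''(f)f^2 .
\]
On the range of $f$, both $\beta(s)$ and $\beta''(s)s^2$ lie between $0$ and a multiple of
$s$, uniformly in $\delta$. As $\delta\to0$, the right side therefore tends to
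\[
\|f_0\|_p^p+\frac{a^2p(p-1)}{2\mu}\int_0^T\|f\|_p^p\,dt
\le\Big(1+\frac{ap}{2\mu}\Big)e^{paT}\|f_0\|_p^p .
\]
Weak lower semicontinuity on the left gives \eqref{grad-est}.
\end{proof}

The third lemma is the only compactness statement in the proof of Theorem~\ref{thm-exist}.

\begin{lemma}\label{lem-compact}
Let $F_n$ be force fields, and let $f_n\ge0$ satisfy \eqref{p-est} with $\gw f_n$ bounded in
$L^2(D_T)$. Suppose that $R_\varphi[f_n,F_n]\to0$ uniformly on $[0,T]$ for each $\varphi$.
Then there is a pair $(f,F)$ as in Lemma~\ref{lem-priori} such that, along a subsequence:
\begin{itemize}
\item[(i)] $f_n(s_n)\wstar f(t)$ in $L^\infty(D)$ whenever $s_n\to t$ in $[0,T]$;
\item[(ii)] if $F_n\to F_*$ a.e.\ on a measurable set $E\subset D_T$, possibly along a
further subsequence, then one may take $F=F_*$ on $E$.
\end{itemize}
\end{lemma}

\begin{proof}
Extract a subsequence with $f_n\wstar f$ and $f_nF_n\wstar G$ in $L^\infty(D_T)$. Then
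$\gw f\in L^2(D_T)$. The convex constraints $f_nF_n\cdot\omega=0$ and
$|f_nF_n|\le f_n\sup|\nu|$ pass to the limit, so $G=fF$ for a force field $F$.

The integrand in $R_\varphi[f_n,F_n]$ is bounded uniformly in $n$ and $s$. Hence, if
$s_n\to t$,
\[
\langle f_n(s_n),\varphi\rangle\longrightarrow\langle f_0,\varphi\rangle
+\int_0^t\langle f,\ \omega\cdot\nabla_x\varphi+F\cdot\gw\varphi+\mu\lw\varphi\rangle\,ds .
\]
Since $f_n(s_n)$ is bounded in $L^\infty(D)$ and $C_c^\infty(D)$ is dense in $L^1(D)$, the
sequence $f_n(s_n)$ has a weak-$*$ limit, which depends only on $t$. Taking $s_n=t$ and
integrating against functions of $t$, we see that this limit equals $f(t)$ for a.e.\ $t$. We
use it to define $f(t)$ for every $t$. Then (i) holds, $R_\varphi[f,F]\equiv0$, $f\ge0$, and
\eqref{p-est} follows by weak lower semicontinuity.

For (ii), let $\psi\in L^1(E;\bbr^d)$. By dominated convergence,
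$F_n\cdot\psi\to F_*\cdot\psi$ in $L^1(E)$, so
$\int_Ef_nF_n\cdot\psi\to\int_EfF_*\cdot\psi$. Thus $fF=fF_*$ a.e.\ on $E$, and replacing
$F$ by $F_*$ there does not change the equation.
\end{proof}

\section{Proof of existence -- Theorem \ref{thm-exist}}

\subsection{Construction of approximate solutions}
Let $h=T/n$, $t_k=kh$ and $f_n(0)=f_0$. Given $f_n(t_k)$ with $k<n$, set
\[
\Omega_k(x)=\frac{J(f_n)(x,t_k)}{|J(f_n)(x,t_k)|},\qquad
\text{with $\Omega_k(x)=0$ if the denominator vanishes.}
\]
We first let the agents turn in place, and then let them move:
\begin{equation}\label{scheme}
\begin{aligned}
f_n(x,\cdot,t)&=S^{\Omega_k(x)}_{t-t_k}f_n(x,\cdot,t_k),\qquad t_k\le t<t_{k+1},\\
f_n(x,\omega,t_{k+1})&=f_n(x-h\omega,\omega,t_{k+1}^-).
\end{aligned}
\end{equation}
Here $t_{k+1}^-$ denotes the left limit. Put $F_n=b(\omega,\Omega_k(x))$ on
$[t_k,t_{k+1})$, which defines a force field. The function $f_n$ is measurable because
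$S^e_tg$ is continuous in $(t,e,g)$.

The shift $(x,\omega)\mapsto(x-h\omega,\omega)$ preserves the measure of $D$, and hence every
$L^p$ norm. The bounds for $S_t^e$ therefore show that $f_n$ is nonnegative, conserves mass
and satisfies \eqref{p-est}. Integrating \eqref{sphere-est} with $p=2$ in $x$ and $t$, and
summing over the steps, we also get
\[
2\mu\|\gw f_n\|_{L^2(D_T)}^2\le\|f_0\|_2^2+a\int_0^T\|f_n\|_2^2\,dt\le e^{2aT}\|f_0\|_2^2 .
\]

\subsection{Consistency of the scheme}
Fix $\varphi\in C_c^\infty(D)$ and let $\psi=\omega\cdot\nabla_x\varphi$. Between grid times,
\eqref{sphere} gives
\begin{equation}\label{between}
\frac d{dt}\langle f_n,\varphi\rangle=\langle f_n,\ F_n\cdot\gw\varphi+\mu\lw\varphi\rangle .
\end{equation}
Consequently,
\[
R_\varphi[f_n,F_n](t)=\sum_{0<t_k\le t}\langle f_n(t_k)-f_n(t_k^-),\varphi\rangle
-\int_0^t\langle f_n,\psi\rangle\,ds .
\]
Applied to $\psi$, identity \eqref{between} shows that $\langle f_n,\psi\rangle$ is Lipschitz
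on each $[t_{k-1},t_k)$, uniformly in $k$ and $n$. Together with Taylor's formula and
conservation of mass, this gives
\begin{align*}
\langle f_n(t_k)-f_n(t_k^-),\varphi\rangle
&=\langle f_n(t_k^-),\ \varphi(x+h\omega,\omega)-\varphi(x,\omega)\rangle\\
&=h\langle f_n(t_k^-),\psi\rangle+O(h^2)
=\int_{t_{k-1}}^{t_k}\langle f_n,\psi\rangle\,ds+O(h^2).
\end{align*}
There are at most $T/h$ jumps, and the last incomplete interval contributes $O(h)$. Hence
$R_\varphi[f_n,F_n]=O(h)$ uniformly on $[0,T]$.

\subsection{Passing to the limit as $n\to\infty$}
Let $(f,F)$ be given by Lemma~\ref{lem-compact}. By Lemma~\ref{lem-priori}, $f$ conserves
mass and satisfies \eqref{regularity}--\eqref{grad-est}. It remains to identify $F$.

Fix $(x,t)\in U\times(0,T)$, and let $s_n=h\lfloor t/h\rfloor$, so that $s_n\to t$. The
function $(y,\omega)\mapsto K(|x-y|)\,\omega$ is integrable on $D$. By
Lemma~\ref{lem-compact}(i),
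\[
J(f_n)(x,s_n)\longrightarrow J(f)(x,t).
\]
If $J(f)(x,t)\ne0$, it follows that for large $n$,
\[
F_n(x,\omega,t)=b\Big(\omega,\frac{J(f_n)(x,s_n)}{|J(f_n)(x,s_n)|}\Big)\longrightarrow
b\Big(\omega,\frac{J(f)(x,t)}{|J(f)(x,t)|}\Big)=F_o(x,\omega,t).
\]
By Lemma~\ref{lem-compact}(ii), we may take $F=F_o$ on $\{J(f)\ne0\}$. Thus $f$ is a relaxed
solution. If $J(f)\neq0$ a.e., then $F=F_o$ a.e., and $f$ is a weak solution. \qed

\section{Proof of uniqueness -- Theorem \ref{thm-unique}}

Let $F$ and $F'$ be the force fields of $f$ and $g$, and let $u=f-g$. We claim that
\[
|F-F'|\le\frac{2a}\alpha\,|J(u)|\qquad\text{a.e.}
\]
Where $J(f)\ne0$, this follows from \eqref{b-est} and the inequality
$\big|z/|z|-z'/|z'|\big|\le2|z-z'|/|z'|$. Where $J(f)=0$, it holds because $|F-F'|\le2a$ and
$|J(u)|\ge\alpha$.

By Young's convolution inequality, $\|J(u)\|_2\le C\|u\|_2$. Since $g$ is bounded, the field
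$Z=uF+g(F-F')$ satisfies $\|Z\|_2\le C\|u\|_2$. Lemma~\ref{lem-chain} with $\beta(s)=s^2$ and
$W=\mu\gw u-Z$ now gives
\[
\|u(t)\|_2^2=2\int_0^t\!\!\int_D\big(Z\cdot\gw u-\mu|\gw u|^2\big)
\le\frac1{2\mu}\int_0^t\|Z\|_2^2\,ds\le C\int_0^t\|u\|_2^2\,ds .
\]
By Gronwall's inequality, $u=0$. \qed

\section{Conclusion}

For an integrable kernel, the existence theorem of \cite{G-K} follows from the parabolic
equation on the sphere, the Banach-Alaoglu theorem and one chain rule. The construction
makes no assumption on the momentum, which matters only in deciding whether the relaxed
solution is a weak one.

On the torus this can be checked for short times. Indeed, $J(f)$ is continuous in $(x,t)$,
because $f$ is weakly-$*$ continuous in $t$ and translations are continuous in $L^1$. So if
$J(f_0)$ has no zeros, Theorems~\ref{thm-exist} and~\ref{thm-unique} give a unique weak
solution up to the first time at which $J(f)$ has a zero. We do not address, and neither does
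\cite{G-K}, whether such a time is actually reached.

\appendix
\section{Proof of Theorem \ref{thm-local}}

The proof in Section~5 is unchanged, since $\|\tilde J(u)\|_2\le C\|u\|_2$. For existence,
take radial kernels $K_n\ge0$ of unit mass supported in $\{|x|\le1/n\}$. Let $f_n$ be the
corresponding solutions from Theorem~\ref{thm-exist}, with force fields $F_n$. Their
residuals vanish and their bounds do not depend on $n$, so Lemmas~\ref{lem-compact}
and~\ref{lem-priori} provide a limit $(f,F)$ with all the required properties except the
identification of $F$.

Write $j_n=\tilde J(f_n)$ and $j=\tilde J(f)$. It suffices to prove that
\begin{equation}\label{average}
j_n\to j\quad\text{in }L^2(B\times(0,T))\text{ for every bounded }B\subset U .
\end{equation}
Indeed, \eqref{average} implies that $K_n*j_n\to j$ in the same sense, and hence a.e.\ along
a subsequence. Then $F_n\to b(\omega,j/|j|)$ a.e.\ on $\{j\ne0\}$, and
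Lemma~\ref{lem-compact}(ii) concludes.

Statement \eqref{average} is a velocity averaging property \cite{G-L-P-S}. We prove it
directly, by integrating over a time interval that depends on the frequency, an idea due to
Bouchut and Desvillettes \cite{B-D}.

Let $\Pi_R$ be the Fourier projection in $x$ onto $\{|\xi|\le R\}$. It is the convolution
with an $L^2$ function, and $f_n(t)\rightharpoonup f(t)$ in $L^2(D)$ for each $t$. Hence
$\Pi_Rj_n\to\Pi_Rj$ pointwise and boundedly, and we only have to show that
\begin{equation}\label{tail}
\sup_n\|(1-\Pi_R)j_n\|_{L^2(U\times(0,T))}\to0\qquad\text{as }R\to\infty .
\end{equation}
For $d\ge2$, the Fourier transform of a smooth density on $\bbs^{d-1}$ tends to zero at
infinity \cite[Chapter~VIII]{S}. Thus $\omega_le^{-i\zeta\cdot\omega}\rightharpoonup0$ in
$L^2(\bbs^{d-1})$ as $|\zeta|\to\infty$, for $l=1,\dots,d$. Since $L^2$ embeds compactly in
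$H^{-1}$,
\[
\eta(r):=\max_l\sup_{|\zeta|=r}\|\omega_le^{-i\zeta\cdot\omega}\|_{H^{-1}(\bbs^{d-1})}
\to0\qquad\text{as }r\to\infty .
\]
The fields $W_n=\mu\gw f_n-f_nF_n$ are bounded in $L^2(D_T)$, and the Fourier transforms in
$x$ satisfy $\partial_t\hat f_n+i\xi\cdot\omega\hat f_n=\gw\cdot\hat W_n$. For $|\xi|>R$, put
$r=R^{1/3}$ and $\tau=r/|\xi|\le R^{-2/3}$. Test this equation on $(t-\tau,t)$ with the
function $(s,\omega)\mapsto\omega_le^{-i(t-s)\xi\cdot\omega}$. For a.e.\ $(\xi,t)$ with
$t>\tau$, we obtain
\[
\hat j_{n,l}(t)=\int\omega_le^{-i\tau\xi\cdot\omega}\hat f_n(t-\tau)\,d\omega
-\int_0^\tau\!\!\int\gw\big(\omega_le^{-is\xi\cdot\omega}\big)\cdot\hat W_n(t-s)\,d\omega\,ds,
\]
and therefore
\[
|\hat j_{n,l}(t)|\le\eta(r)\|\hat f_n(t-\tau)\|_{H^1(\bbs^{d-1})}
+C(1+r)\int_0^\tau\|\hat W_n(t-s)\|_{L^2(\bbs^{d-1})}\,ds .
\]
Take the $L^2$ norm first over $t\in(R^{-2/3},T)$ and then over $|\xi|>R$. By the Minkowski
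inequality and the Plancherel identity, the result is at most
$C\eta(r)+C(1+r)R^{-2/3}$. By \eqref{p-est}, the times $t<R^{-2/3}$ contribute at most
$CR^{-1/3}$. The constants are independent of $n$ and $R$, which proves \eqref{tail}. \qed

\end{document}
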